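# Stochastic Weighted Matching: (1−ε) Approximation with Optimal Failure Probability

Claude

*Autonomous unpublished manuscript*

**Abstract.** In stochastic matching, each edge of a known weighted graph is realized independently with probability at least $p$. A low-degree subgraph $Q$ must be chosen before the realization is seen. Behnezhad and Derakhshan [FOCS'20] proved that degree $O_{\varepsilon,p}(1)$ preserves a $(1-\varepsilon)$ fraction of the *expected* maximum matching weight. Derakhshan, Ghasemi and Yu recently lowered this degree to $O_\varepsilon(1/p)$.

We determine the degree needed to approximate the optimum of the realization itself. Every weighted graph has a subgraph of maximum degree
$$\frac{\ln(1/\delta)}{\ln(1/(1-p))}+O_\varepsilon(1/p)$$
that is $(1-\varepsilon)$-approximate with probability at least $1-\delta$. The first term is exactly what a single star requires, and the order of the second term is also optimal. The constant hidden in the second term must be superpolynomial in $1/\varepsilon$. If the leading constant is relaxed, the overhead over the expectation guarantee becomes polynomial, and we give nearly matching bounds on it.

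## 1 Introduction

An instance of *stochastic weighted matching* is a simple graph $G=(V,E)$ with positive weights $w_e$ and probabilities $p_e\ge p$, where $p\in(0,1)$. The *realization* $\mathcal G$ contains each edge $e$ independently with probability $p_e$. Let $\mu(H)$ be the maximum weight of a matching in $H$. We look for a subgraph $Q$, fixed before $\mathcal G$ is drawn, with two properties:

1. With probability at least $1-\delta$, we have $\mu(Q\cap\mathcal G)\ge(1-\varepsilon)\mu(\mathcal G)$.
2. The maximum degree of $Q$ depends only on $\varepsilon$, $\delta$ and $p$.

Let $d^*(\varepsilon,\delta,p)$ be the least degree that suffices for every instance. The usual version of the problem asks only for $\mathbb E\mu(Q\cap\mathcal G)\ge(1-\varepsilon)\mathbb E\mu(\mathcal G)$, and we write $d_{\mathbb E}(\varepsilon,p)$ for the least degree that suffices there. Throughout,
$$q=1-p,\qquad \kappa=\ln(1/q)\ge p,\qquad \lambda=\ln(1/\delta).$$

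**Applications.** The edges of $Q$ model costly tests, such as crossmatches in kidney exchange [11]. The tests are run once, so it is one realization that matters. On weighted graphs the expectation can say little about it. If one edge is extremely heavy, querying that edge alone is near-optimal in expectation, yet it recovers nothing whenever the edge fails.

**Known bounds.** The problem was introduced by Blum et al. [11]. The first $(1-\varepsilon)$-approximation for unweighted graphs is in [9], and its degree was reduced in [4, 6]. For weighted graphs the first such result is due to Behnezhad and Derakhshan [8], and the best known degree is due to Derakhshan, Ghasemi and Yu [13].

| Reference | Graphs | $(1-\varepsilon)$-approximation | Degree of $Q$ |
|---|---|---|---|
| [9] | unweighted | in expectation | quasi-polynomial in $1/p$ |
| [4] | unweighted | in expectation | $(1/p)^{O_\varepsilon(1)}$ |
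| [6] | unweighted | in expectation | $\mathrm{poly}(1/\varepsilon)/p$ |
| [8] | weighted | in expectation | $O_{\varepsilon,p}(1)$ |
| [13] | weighted | in expectation | $O_\varepsilon(1/p)$ |
| **This work** | weighted | also with probability $1-\delta$ | $\lambda/\kappa+O_\varepsilon(1/p)$ |

One could run these results with accuracy $\varepsilon\delta$ and apply Markov's inequality. This bounds the loss only relative to $\mathbb E\mu(\mathcal G)$. It also costs degree $\Omega(1/(\varepsilon\delta p))$, by the lower bounds in [6, 7]. High-probability guarantees have been studied for ratio about $1/2$ in unweighted graphs, directly [3] and through maximal matchings [5].

**Our contribution.** We prove the following.

> **Theorem 1 (Main result).** For every $\varepsilon\in(0,1)$ there is a constant $C(\varepsilon)$ such that, for all $p,\delta\in(0,1)$, every instance has a subgraph $Q$ of maximum degree at most
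> $$\frac{\ln(1/\delta)}{\ln(1/(1-p))}+\frac{C(\varepsilon)}{p}$$
> with $\Pr[\mu(Q\cap\mathcal G)\ge(1-\varepsilon)\mu(\mathcal G)]\ge1-\delta$. The same $Q$ is also $(1-\varepsilon)$-approximate in expectation.

The coefficient of $\ln(1/\delta)$ does not depend on $\varepsilon$, and both terms are tight.

**Remark 1.1.** We always have $d^*\ge\lambda/\kappa$. For $\varepsilon<1/3$ and $p,\delta\le1/2$, we have $d^*=\lambda/\kappa+\Theta_\varepsilon(1/p)$. The lower bounds are proved in Section 7.1.

Since $p$ may tend to $1$, Theorem 1 also covers adversarial failures.

**Corollary 1.2.** For every $f$, every weighted graph has a subgraph $Q$ of maximum degree $f+O_\varepsilon(1)$ such that $\mu(Q\setminus F)\ge(1-\varepsilon)\mu(G\setminus F)$ for all sets $F$ of at most $f$ edges.

A star needs degree $f+1$. The closest earlier result is by Assadi and Bernstein [2]. It bounds the number of edges rather than the degree, and obtains ratio $2/3-\varepsilon$ on unweighted graphs with $O_\varepsilon(|V|+f)$ edges.

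Our constant $C(\varepsilon)$ is of tower type, because we use the regularity lemma. The next theorem avoids that lemma by giving up the leading constant.

**Theorem 2.** For all $\varepsilon,p\in(0,1)$ and $\delta\le1/2$,
$$d^*(\varepsilon,\delta,p)\le d_{\mathbb E}(\varepsilon/35,p)+O\!\left(\frac{\lambda}{\varepsilon^2}+\frac{\lambda+\ln(1/\varepsilon)}{p}\right).$$

The term $\lambda/p$ is needed for stars when $p\le1/2$. The term $\lambda/\varepsilon^2$ is nearly tight as well.

**Theorem 3.** For every $\gamma>0$ there is a $C$ such that $d^*(\varepsilon,\delta,\frac12)\ge(\lambda/\varepsilon^2)^{1-\gamma}$ whenever $\varepsilon\le1/C$ and $\lambda\ge C\ln(1/\varepsilon)$. This holds already for unweighted bipartite graphs. Consequently, $C(\varepsilon)$ in Theorem 1 must grow faster than every polynomial in $1/\varepsilon$.

We use the expectation guarantee of [13] as a black box and do not improve $d_{\mathbb E}$ itself. We leave open the true growth rate of $C(\varepsilon)$.

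## 2 Technical Overview & the Challenge with Rare Events

It is natural to start from a sparsifier that works in expectation and then argue by concentration. There are three obstacles.

**Challenge 1: The optimum is not concentrated.** A few heavy edges can change $\mu(\mathcal G)$ by any factor. We therefore study the *loss* $\mu(\mathcal G)-\mu(Q\cap\mathcal G)$. Suppose every unqueried edge weighs at most $\theta$. Then an alternating path can be cut at its first unqueried edge at cost $\theta$. It follows that changing any one edge, however heavy, changes the loss by at most $2\theta$ (Claim 4.5). A coupling due to Marton [17] turns this into a tail bound.

**Challenge 2: Some heavy edges cannot be queried.** A vertex with many heavy edges, which we call a *hub*, has to drop most of them. Keeping the heaviest few is a familiar idea; compare the core subgraphs of Gupta and Peng [15]. The difficulty is that the realized neighbors of a hub may all be wanted elsewhere. We subtract an offset from all edges at a hub, in the manner of a dual variable. The offset costs us only if the hub stays unmatched, and in that case the optimal matching can be computed without looking at the hub's edges. This lets us bound the probability that several hubs fail together.

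**Challenge 3: The leading constant.** With degree $d$ we aim for failure probability about $q^d$. Concentration gives this only when $\theta\le c(\varepsilon)\mu(\mathcal G)/(dp)$. The hub argument can fall short of that threshold by a factor depending on $\varepsilon$. The edges in between matter only if they have a vertex cover of size $O_\varepsilon(d)$, and in that case the regularity lemma thins them to degree $o(d)$. Here we build on the matching covers of Goel, Kapralov and Khanna [14] and their construction through regularity by Assadi, Behnezhad, Khanna and Li [1]. We need a version that survives edge failures, bounds degrees, and allows arbitrarily many vertices outside the cover.

In the end only $O(1/\varepsilon)$ vertices, the *giants*, use the full degree $d$.

## 3 Basic Definitions and The Algorithm

### 3.1 General Notation

We identify subgraphs with edge sets. The graph $H-Z$ is $H$ with the vertex set $Z$ removed, and $\nu(H)$ is the largest cardinality of a matching in $H$. For numbers $x_i$ and a set $A$, we write $x(A)=\sum_{i\in A}x_i$. Ties between edge weights are broken in a fixed order.

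We abbreviate $\hat\mu(H)=\mu(H\cap\mathcal G)$ and $\mathrm{opt}=\hat\mu(G)$. Both are random variables. Let $\mathsf{MM}(H)$ be the first maximum weight matching of $H$ in a fixed order on all matchings. Then
$$\mathsf{MM}(H)\subseteq H'\subseteq H\quad\Longrightarrow\quad \mathsf{MM}(H')=\mathsf{MM}(H).\tag{1}$$
In Sections 3–6 we assume $\varepsilon\le1/10$, prove a loss of $O(\varepsilon)\,\mathrm{opt}$, and then rescale $\varepsilon$.

### 3.2 Two Subroutines

**Proposition 3.1 ([13, Theorem 1.1]).** For every $\varepsilon$ there is a $C_\varepsilon$ with the following property. In every instance, the union of the maximum weight matchings of $\lceil C_\varepsilon/\min_e p_e\rceil$ independently sampled realizations is $(1-\varepsilon)$-approximate in expectation.

Fixing the best outcome of the samples gives $d_{\mathbb E}(\varepsilon,p)\le\lceil C_\varepsilon/p\rceil$.

For a graph $H$ and a threshold $\theta$, let $H'$ consist of the edges of $H$ of weight at most $\theta/\varepsilon$. Let $S\subseteq H'$ have degree at most $d_{\mathbb E}(\varepsilon,p)$ and satisfy $\mathbb E\hat\mu(S)\ge(1-\varepsilon)\mathbb E\hat\mu(H')$. Our first subroutine is
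$$\mathsf{Light}(H,\theta)=S\cup\mathsf{MM}(H).$$
The second is given by the following lemma, which we prove in Section 5.

**Lemma 3.2 (Robust matching cover).** For all $\gamma,\rho\in(0,1)$ there is an $N_0$ such that the following holds for $N\ge N_0$ and $p\ge\rho$. Every graph $\Gamma$ with a vertex cover of size at most $N$ has a subgraph $\Gamma'$ of maximum degree at most $\gamma N$ such that, with probability at least $1-q^N$,
$$\nu\big((\Gamma'\cap\mathcal G)-Z\big)\ge\nu\big((\Gamma\cap\mathcal G)-Z\big)-\gamma N\qquad\text{for all }Z\subseteq V\text{ with }|Z|\le N.$$

### 3.3 The Algorithm

The degree budget is an integer $d\ge C_0/p$, where $C_0=C_0(\varepsilon)$ is sufficiently large. Set
$$D=\lfloor d/4\rfloor,\qquad r=\lfloor\varepsilon^2d/100\rfloor,\qquad t=\lceil10/\varepsilon\rceil,\qquad T=4dp/\varepsilon^3,\qquad \rho=\varepsilon^5/800.$$
Since $r\ge\varepsilon^2d/200$,
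$$T\rho\le r,\qquad\text{and}\qquad T\le r\ \text{ if }p\le\rho.\tag{2}$$
Choose an integer $K=K(\varepsilon)$ with $1+\ln K\le\rho(K-2)$, and set
$$j=\lceil4d/(\varepsilon^4\rho)\rceil,\qquad N=2Kj,\qquad J=\lceil\log_{1+\varepsilon}(1/\rho)\rceil.$$
Then $d\le N=O_\varepsilon(d)$, so we can fix $\gamma=\gamma(\varepsilon)>0$ with $J\gamma N\le\varepsilon r$.

Let $s(v)$ be the weight of the $D$-th heaviest edge at $v$, or $0$ if there is no such edge. List the vertices as $v_1,v_2,\dots$ by non-increasing $s$, adding isolated vertices if $|V|\le r$. The *hubs* are $X=\{v_1,\dots,v_r\}$ and the *giants* are $Y=\{v_1,\dots,v_t\}$. Put $\theta_1=s(v_{r+1})$.

> **Algorithm 1.**
>
> 1. *Hubs.* For each $u\in X\setminus Y$, delete the edges from $u$ to $V\setminus X$ that are not among the $D$ heaviest at $u$. Call the result $G_1$. Let $B_1$ contain the edges of $G_1$ that touch $X$, and those that are among the $D$ heaviest in $G$ at both endpoints.
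> 2. *Medium edges.* Suppose that $p>\rho$ and that the edges of $G_1$ heavier than $\varepsilon\rho\theta_1$ contain no matching of size $N/2$. Then set $\theta=\rho\theta_1$. Split the edges of $G_1\setminus B_1$ heavier than $\theta$ into classes $\Gamma_1,\dots,\Gamma_J$, each with weights within a factor $1+\varepsilon$. Replace each $\Gamma_i$ by the subgraph $\Gamma_i'$ of Lemma 3.2. Call the result $G_2$, and let $B_2=B_1\cup\bigcup_i\Gamma_i'$.
>
>    In all other cases, set $\theta=\theta_1$, $G_2=G_1$ and $B_2=B_1$.
> 3. *Light edges.* Set $G_3=B_2\cup\mathsf{Light}(G_2,\theta)$.
> 4. *Giants.* For each $u\in Y$, delete all but the $d-t$ heaviest edges of $G_3$ from $u$ to $V\setminus Y$. Return the result $Q$.

**Lemma 3.3.** The algorithm is well defined, every edge of $G_2\setminus B_2$ weighs at most $\theta$, and $Q$ has maximum degree at most $d$.

*Proof.* An edge of $G_1\setminus B_1$ is not among the $D$ heaviest at some endpoint $v\notin X$, so it weighs at most $s(v)\le\theta_1$. Hence $J$ classes suffice in Step 2, and the bound on weights follows. When the classes are formed, the endpoints of a maximal matching among the edges heavier than $\varepsilon\rho\theta_1$ cover every class. There are fewer than $N$ such endpoints, so Lemma 3.2 applies.

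A vertex outside $Y$ has degree at most $D+r$ in $B_1$. Step 2 adds at most $J\gamma N\le\varepsilon r$ to this degree. Step 3 adds at most $d_{\mathbb E}(\varepsilon,p)+1\le d/4$. The total is below $d$. After Step 4, a giant has degree at most $(d-t)+(t-1)$. ∎

## 4 The Analysis

We bound the loss at each link of the chain $G\supseteq G_1\supseteq G_2\supseteq G_3\supseteq Q$.

### 4.1 Trimming Hubs and Giants

Consider any graph $H$ and any vertex set $X$. Suppose each $u\in X$ has numbers $0\le\pi_u<s_u$ and a *list* of $\ell$ edges of $H$ from $u$ to $V\setminus X$, each of weight at least $s_u$. Put $\pi_v=0$ for $v\notin X$, and define the reduced weights
$$w'_{uv}=w_{uv}-\pi_u-\pi_v.$$
A prime on $\hat\mu$ or $\mathsf{MM}$ refers to these weights. Let $M'=\mathsf{MM}'(H\cap\mathcal G)$, and let $F$ be the set of vertices of $X$ that $M'$ leaves unmatched. Given a number $m$, call $u\in F$ *starved* if $M'$ has at most $m/2$ edges of reduced weight at least $s_u-\pi_u$.

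**Claim 4.1.**

(a) We have $\pi(X\setminus F)\le\hat\mu(H)$, and every $H^+\supseteq H$ satisfies
$$\hat\mu(H^+)-\hat\mu(H)\le\hat\mu'(H^+)-\hat\mu'(H)+\pi(F).$$

(b) Any $k$ given vertices of $X$ are all starved with probability at most $q^{(\ell-m)k}$.

*Proof.* Part (a) follows from $\hat\mu(H)\ge w(M')=\hat\mu'(H)+\pi(X\setminus F)$ and $\hat\mu(H^+)\le\hat\mu'(H^+)+\pi(X)$.

For (b), suppose that $u\in F$ has a realized list edge $uv$. This edge has reduced weight at least $s_u-\pi_u>0$. So $M'$ covers $v$ by an edge of reduced weight at least $s_u-\pi_u$, since otherwise using $uv$ would improve $M'$.

Now fix a set $A\subseteq X$ of size $k$, and expose only the edges that do not touch $A$. This determines $M''=\mathsf{MM}'((H\cap\mathcal G)-A)$. If all vertices of $A$ are starved, then $M'=M''$ by (1). In that case, for each $u\in A$, at most $m$ vertices are covered by edges of $M''$ of reduced weight at least $s_u-\pi_u$. All list edges from $u$ to other vertices must be unrealized. The lists are disjoint, so this requires the failure of at least $(\ell-m)k$ unexposed edges determined by $M''$. ∎

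**Lemma 4.2.** Let $H\subseteq H^+\subseteq G$ and $X\subseteq V$, and let $s_u\ge0$ for $u\in X$. Suppose that:

- every $u\in X$ with $s_u>0$ has $\ell$ edges of $H$ to $V\setminus X$ of weight at least $s_u$;
- every edge $e\in H^+\setminus H$ has an endpoint $u\in X$ with $w_e\le s_u$.

Let $m\ge2|X|/\varepsilon^2$. Then there is a random set $F_1\subseteq X$ with $\Pr[A\subseteq F_1]\le q^{(\ell-m)|A|}$ for all $A\subseteq X$, such that
$$\hat\mu(H^+)-\hat\mu(H)\le3\varepsilon\,\mathrm{opt}+\sum_{u\in F_1}s_u,\qquad \sum_{u\in X}s_u\le3\,\mathrm{opt}+\sum_{u\in F_1}s_u.$$

*Proof.* Remove from $X$ the vertices with $s_u=0$. Apply Claim 4.1 with $\pi_u=(1-\varepsilon)s_u$, and let $F_1$ be the set of starved vertices.

If $u\in F\setminus F_1$, then $(m/2)\varepsilon s_u\le w'(M')\le\mathrm{opt}$, and so $s_u\le\varepsilon\,\mathrm{opt}/|X|$. Together with Claim 4.1(a), this gives
$$\sum_{F\setminus F_1}s_u\le\varepsilon\,\mathrm{opt},\qquad\sum_{X\setminus F}s_u\le2\,\mathrm{opt}.$$
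The second assertion follows.

Every edge of $H^+\setminus H$ has reduced weight at most $\varepsilon s_u$ for some endpoint $u\in X$. Thus $\hat\mu'(H^+)-\hat\mu'(H)\le\varepsilon\sum_Xs_u$. By Claim 4.1(a), the loss is at most $\varepsilon\sum_{X\setminus F}s_u+\sum_Fs_u$, which proves the first assertion. ∎

We return to the sets $X$ and $Y$ of Algorithm 1.

**Claim 4.3.** With probability at least $1-(2/\varepsilon)^5q^d$,
$$\hat\mu(G)-\hat\mu(G_1)\le7\varepsilon\,\mathrm{opt}\qquad\text{and}\qquad r\theta_1\le4\,\mathrm{opt}.$$

*Proof.* Apply Lemma 4.2 to $G_1\subseteq G$ with
$$s_u=\min\{s(u),s(v_t)\},\qquad \ell=D-r,\qquad m=\lceil2r/\varepsilon^2\rceil.$$
The hypotheses hold because edges are deleted only at non-giant hubs, where $s_u=s(u)$. Also $\ell-m\ge d/5$.

Let $W=\sum_Xs_u$, so that $W\ge r\theta_1$. If $W=0$, nothing is deleted and the claim is trivial. Otherwise, each $s_u$ is at most $W/t\le\varepsilon W/10$.

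Let $\Phi$ be the sum of $s_{u_1}\cdots s_{u_5}$ over ordered tuples of five distinct vertices of $F_1$. Then $\mathbb E\Phi\le W^5q^d$. If $\sum_{F_1}s_u>\varepsilon W$, then choosing the five vertices one at a time shows that $\Phi\ge(\varepsilon W/2)^5$. By Markov's inequality, this happens with probability at most $(2/\varepsilon)^5q^d$.

Outside this event, $W\le3\,\mathrm{opt}+\varepsilon W$, so $W\le4\,\mathrm{opt}$. The loss is then at most $3\varepsilon\,\mathrm{opt}+\varepsilon W\le7\varepsilon\,\mathrm{opt}$. ∎

**Claim 4.4.** Let $m=\lceil2t/\varepsilon^2\rceil$. With probability at least $1-tq^{d-t-m}$, we have $\hat\mu(G_3)-\hat\mu(Q)\le3\varepsilon\,\mathrm{opt}$.

*Proof.* Apply Lemma 4.2 to $Q\subseteq G_3$ with the vertex set $Y$ and $\ell=d-t$. Let $s_u$ be the weight of the heaviest edge deleted at $u$ in Step 4, or $0$ if none is deleted. A union bound shows that $F_1$ is empty with the stated probability. ∎

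### 4.2 Omitting Light Edges

In this subsection, $H$ is any weighted graph, $\theta>0$, and $R\subseteq H$ contains every edge heavier than $\theta$. For an edge set $\xi\subseteq H$, define
$$L(\xi)=\mu(\xi)-\mu(\xi\cap R),\qquad c_e=\min\{w_e,2\theta\}.$$

**Claim 4.5.** For all $\xi,\zeta\subseteq H$,
$$L(\xi)\le L(\zeta)+c\big(\mathsf{MM}(\xi)\setminus\zeta\big)+c\big(\mathsf{MM}(\zeta\cap R)\setminus\xi\big).$$

*Proof.* Let $M_1=\mathsf{MM}(\xi)$ and $M_2=\mathsf{MM}(\zeta\cap R)$. Call the edges of $M_1\setminus\zeta$ and $M_2\setminus\xi$ *bad*. We turn $M_1,M_2$ into matchings $M_1'\subseteq\zeta$ and $M_2'\subseteq\xi\cap R$, losing total weight at most $\sum_{e\text{ bad}}c_e$. The claim then follows from
$$L(\xi)\le w(M_1)-w(M_2')\qquad\text{and}\qquad w(M_1')-w(M_2)\le L(\zeta).$$

Common edges are not bad, and they stay in both matchings. Discard every bad edge of weight at most $2\theta$, at cost $c_e$ each. The remaining bad edges lie in $R$.

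What is left of $M_1\triangle M_2$ consists of paths and cycles. Call its edges outside $R$ *separators*. A separator belongs to $M_1$, weighs at most $\theta$, and is not bad. Removing the separators leaves connected *pieces*, each adjacent to at most two separators.

For each piece that contains a bad edge, exchange its edges between the two matchings and discard the adjacent separators. This costs at most $2\theta$, which equals $c_e$ for a bad edge $e$ of the piece.

Both results are matchings. An edge moved to $M_2'$ lies in $\xi\cap R$, and an edge moved to $M_1'$ lies in $\zeta$. No surviving edge that stays in place is bad. ∎

The next claim is Marton's coupling [17] (see also [12, Chapter 8]), specialized to bits. We include the short proof.

**Claim 4.6.** Let $\mathcal E$ be an event of probability at least $\exp(-h)$. There is a coupling of a realization $\xi$ conditioned on $\mathcal E$ with an unconditioned realization $\zeta$ such that, for all nonnegative functions $f_e$,
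$$\mathbb E\sum_{e\in\xi\setminus\zeta}f_e(\xi)\le\Big(2h\,\mathbb E\sum_ef_e(\xi)^2\Big)^{1/2},\qquad \mathbb E\sum_{e\in\zeta\setminus\xi}f_e(\zeta)\le\Big(2h\,\mathbb E\sum_ef_e(\zeta)^2\Big)^{1/2}.$$

*Proof.* Process the edges in order, using independent uniform variables $U_e\in[0,1]$. Let $a_e$ be the probability that $e$ is present, given $\mathcal E$ and the earlier coordinates of $\xi$. Put $e$ in $\xi$ if $U_e\le a_e$, and in $\zeta$ if $U_e\le p_e$.

The relative entropy of two Bernoulli laws satisfies $\mathrm{kl}(a\|b)\ge(a-b)^2/(2\max\{a,b\})$. By the chain rule,
$$\sum_e\mathbb E\,\frac{(a_e-p_e)^2}{\max\{a_e,p_e\}}\le2\ln\frac1{\Pr[\mathcal E]}\le2h.$$
Given $\xi$, the event $e\in\xi\setminus\zeta$ has probability $\alpha_e=\mathbf 1(e\in\xi)(1-p_e/a_e)_+$. Given $\zeta$ and $a_e$, the event $e\in\zeta\setminus\xi$ has probability $\beta_e=\mathbf 1(e\in\zeta)(1-a_e/p_e)_+$. The display shows that $\sum_e\mathbb E(\alpha_e^2+\beta_e^2)\le2h$. Both inequalities now follow from Cauchy–Schwarz. ∎

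**Lemma 4.7.** Suppose also that $R\supseteq\mathsf{Light}(H,\theta)$. For any $T>0$, the event
$$\mathcal E:\quad\hat\mu(H)-\hat\mu(R)>7\varepsilon\big(\hat\mu(H)+T\theta\big)$$
has probability at most $\exp(-\varepsilon^2T)$. For $T=4dp/\varepsilon^3$, it has probability at most $q^d$.

*Proof.* Suppose that $\Pr[\mathcal E]>\exp(-h)$, where $h=\varepsilon^2T$. Take $\xi,\zeta\subseteq H$ from Claim 4.6, and let $\zeta'$ consist of the edges of $\zeta$ of weight at most $\theta/\varepsilon$. Put $x=\mathbb E\mu(\xi)$ and $y=\mathbb E\mu(\zeta')$. By the definition of $\mathsf{Light}$, we have $\mathbb EL(\zeta')\le\varepsilon y$.

Apply Claim 4.5 to $\xi$ and $\zeta'$. An edge of $\mathsf{MM}(\xi)$ heavier than $\theta/\varepsilon$ has $c_e\le2\varepsilon w_e$, so these edges contribute at most $2\varepsilon x$ in expectation. For the other edges we use Claim 4.6 and $c_e^2\le2\theta w_e$. This gives
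$$\mathbb EL(\xi)\le\varepsilon y+2\varepsilon x+\sqrt{4h\theta x}+\sqrt{4h\theta y}\le2\varepsilon y+3\varepsilon x+2\varepsilon T\theta.$$
A second use of Claim 4.6 gives
$$y\le x+\mathbb E\,w\big(\mathsf{MM}(\zeta')\setminus\xi\big)\le x+\sqrt{2h(\theta/\varepsilon)y}\le x+\varepsilon T\theta+y/2.$$
Hence $y\le2x+T\theta$, and so $\mathbb EL(\xi)\le7\varepsilon x+4\varepsilon T\theta$. But $\xi$ always lies in $\mathcal E$, so $\mathbb EL(\xi)>7\varepsilon(x+T\theta)$. This contradiction proves the first bound.

Now let $T=4dp/\varepsilon^3$. If $q>\varepsilon^2/8$, then $\kappa\le4p/\varepsilon$. Indeed, $\kappa\le2p$ when $p\le1/2$, and $\kappa\le\ln(8/\varepsilon^2)\le2/\varepsilon$ in general. So the first bound is at most $q^d$.

If $q\le\varepsilon^2/8$, let $M^*=\mathsf{MM}(H)\subseteq R$ and $\Delta=c(M^*\setminus\mathcal G)$. Claim 4.5 with $\zeta=H$ shows that the loss is at most $\Delta$. Also $\hat\mu(H)\ge c(M^*)-\Delta$. Therefore $\mathcal E$ implies
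$$\Delta>z:=\varepsilon\big(c(M^*)+T\theta\big).$$
The variable $\Delta$ is a sum of independent terms in $[0,2\theta]$, with mean at most $qz/\varepsilon$. By the Chernoff bound,
$$\Pr[\mathcal E]\le(\mathrm eq/\varepsilon)^{z/(2\theta)}\le q^{\varepsilon T/4}\le q^d.\qquad∎$$

### 4.3 Thinning the Medium Edges

We now return to the parameters of Algorithm 1.

**Claim 4.8.** Suppose $\theta_1>0$. Outside an event of probability at most $Jq^d$, the bound $r\theta_1\le4\,\mathrm{opt}$ implies
$$\hat\mu(G_1)-\hat\mu(G_2)\le7\varepsilon\,\mathrm{opt}\qquad\text{and}\qquad T\theta\le4\,\mathrm{opt}.$$

*Proof.* There are three cases.

*Case 1: $p\le\rho$.* Then $G_2=G_1$, and $T\theta\le r\theta_1$ by (2).

*Case 2: $p>\rho$, and the edges of $G_1$ heavier than $\varepsilon\rho\theta_1$ contain a matching of size $N/2=Kj$.* Again $G_2=G_1$. By the choice of $K$, and since $q\le\mathrm e^{-\rho}$, the probability that fewer than $j$ edges of this matching are realized is at most
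$$\binom{Kj}{j}q^{(K-1)j}\le(\mathrm eK)^jq^{(K-1)j}\le q^j\le q^d.$$
Otherwise $\mathrm{opt}\ge j\varepsilon\rho\theta_1\ge T\theta$.

*Case 3: Step 2 forms the classes.* Here $T\theta=T\rho\theta_1\le r\theta_1$ by (2). Assume that the conclusion of Lemma 3.2 holds for all $J$ classes. This fails with probability at most $Jq^d$.

Start from $\mathsf{MM}(G_1\cap\mathcal G)$ and process $i=1,\dots,J$. Let $M_i$ be the set of edges of the current matching that lie in $\Gamma_i$. Let $Z$ be the set of endpoints of its other edges heavier than $\varepsilon\theta$. Then $|Z|\le N$. Lemma 3.2 gives a realized matching $M_i'\subseteq\Gamma_i'-Z$ with
$$|M_i|-\gamma N\le|M_i'|\le|M_i|.$$
Replace $M_i$ by $M_i'$, and remove the other edges that meet $M_i'$. There are at most $2|M_i|$ of them, and each weighs at most $\varepsilon\theta$. The weight therefore drops by at most
$$\varepsilon w(M_i)+\gamma N\theta_1+2\varepsilon\theta|M_i|\le3\varepsilon w(M_i)+\gamma N\theta_1.$$
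Earlier rounds do not change $M_i$, so $\sum_iw(M_i)\le\mathrm{opt}$. The final matching lies in $G_2\cap\mathcal G$, and the total drop is at most $3\varepsilon\,\mathrm{opt}+\varepsilon r\theta_1\le7\varepsilon\,\mathrm{opt}$. ∎

### 4.4 Putting Everything Together

*Proof of Theorem 1.* If $\theta_1=0$, then $B_1=G_1$, and Steps 2 and 3 delete nothing. Otherwise, Lemma 3.3 lets us apply Lemma 4.7 with $H=G_2$ and $R=G_3$. When $T\theta\le4\,\mathrm{opt}$, it bounds the loss of Step 3 by $35\varepsilon\,\mathrm{opt}$.

Combining this with Claims 4.3, 4.8 and 4.4, we get
$$\mathrm{opt}-\hat\mu(Q)\le(7+7+35+3)\varepsilon\,\mathrm{opt}=52\varepsilon\,\mathrm{opt}.$$
The failure probability is at most
$$\big((2/\varepsilon)^5+J+1\big)q^d+tq^{\,d-t-\lceil2t/\varepsilon^2\rceil}\le C_1q^{\,d-C_1},$$
where $C_1\ge1$ depends only on $\varepsilon$. Take
$$d=\left\lceil\frac{\lambda+\ln C_1}{\kappa}+C_1+\frac{C_0}{p}\right\rceil.$$
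Then the failure probability is at most $\delta$. Since $\kappa\ge p$, we have $d\le\lambda/\kappa+O_\varepsilon(1/p)$.

Finally, rescale $\varepsilon$ and add to $Q$ the subgraph from Proposition 3.1. This supplies the guarantee in expectation and raises the degree by $O_\varepsilon(1/p)$. ∎

*Proof of Corollary 1.2.* Choose $p\ge1/2$ so close to $1$ that $p^{|E|}>q$, and set every $p_e=p$. Theorem 1 with $\delta=q^{f+1}$ gives a subgraph of degree at most $f+1+2C(\varepsilon)$. Every realization with at most $f$ failed edges has probability at least $q^fp^{|E|}>\delta$. So none of them violates the guarantee. ∎

## 5 The Robust Matching Cover Lemma

We now prove Lemma 3.2, using the degree form of Szemerédi's regularity lemma.

**Proposition 5.1 ([16, Theorem 1.10]).** For every $\eta\in(0,1/2)$ there is a $k_0$ such that every $n$-vertex graph has a spanning subgraph $\Gamma^\circ$ and a vertex partition $V_0,V_1,\dots,V_k$ with these properties:

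- $k\le k_0$, $|V_0|\le\eta n$, and $|V_1|=\dots=|V_k|$;
- each vertex loses at most $3\eta n$ edges in $\Gamma^\circ$;
- $\Gamma^\circ$ has no edge inside $V_i$ for $i\ge1$;
- for $1\le i<i'$, the pair $(V_i,V_{i'})$ is $\eta$-regular in $\Gamma^\circ$, with density either $0$ or more than $2\eta$.

Let $U_0$ be a vertex cover of $\Gamma$ with $|U_0|\le N$, and let $N$ be large. Call a pair of vertex sets $(A,B)$ *admissible* if $A\subseteq U_0$, $B\subseteq V\setminus A$ and $|V\setminus B|\le3N$.

**Claim 5.2.** There are a constant $c=c(\gamma)>0$ and a subgraph $\Gamma'$ of maximum degree at most $\gamma N$ with the following property. If $(A,B)$ is admissible and $\Gamma\setminus\Gamma'$ has a matching of size at least $\gamma N$ between $A$ and $B$, then $\Gamma'$ has at least $cN^2$ edges between $A$ and $B$.

*Proof.* Let $a=\lfloor\gamma N/2\rfloor$ and $b=\lfloor\gamma^2N/24\rfloor$. Take a maximal set $F$ of edges between $U_0$ and $V\setminus U_0$ with degrees at most $a$ in $U_0$ and at most $b$ outside $U_0$. Call a vertex *full* if it attains its bound. Let $U$ consist of $U_0$ and all full vertices. Then
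$$n:=|U|\le N+Na/b\le14N/\gamma.$$
Apply Proposition 5.1 to $\Gamma[U]$ with $\eta=\gamma^2/200$, so that $\eta n\le0.07\gamma N$. Let $\Gamma'$ consist of $F$, of $\Gamma[U]\setminus\Gamma^\circ$, and of a sample that contains each edge of $\Gamma^\circ$ independently with probability $\eta$.

Let $c'=\eta^3\big((1-\eta)\gamma/k_0\big)^2$. There are at most $4^n$ pairs of subsets of $U$. By Chernoff and union bounds, we can therefore fix the sample so that:

- all its degrees are at most $0.14\gamma N$;
- any two disjoint subsets of $U$ joined by at least $c'N^2$ edges of $\Gamma^\circ$ are joined by at least $\eta c'N^2/2$ sampled edges.

The maximum degree of $\Gamma'$ is then at most $(0.5+0.21+0.14)\gamma N\le\gamma N$. Now take a matching between $A$ and $B$ as in the statement.

*Suppose at least $\gamma N/2$ of its edges leave $U$.* Such an edge is not in $F$, and its endpoint outside $U$ is not full. By maximality, its endpoint in $A$ is full. So at least $\gamma Na/2$ edges of $F$ start in $A$. At most $3Nb$ of them end outside $B$. This leaves at least $\gamma^2N^2/10$ edges between $A$ and $B$.

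*Suppose instead that at least $\gamma N/2$ of its edges lie inside $U$.* These edges belong to $\Gamma^\circ$, and $n\ge\gamma N$. At most $\eta n$ of them touch $V_0$. At most $\eta n$ have their $A$-endpoint in a part $V_i$ with $|A\cap V_i|\le\eta|V_i|$, and the same holds for $B$. Since $3\eta n<\gamma N/2$, some edge joins parts $V_i,V_{i'}$ with
$$|A\cap V_i|>\eta|V_i|\qquad\text{and}\qquad|B\cap V_{i'}|>\eta|V_{i'}|.$$
This pair of parts has density more than $2\eta$. By regularity, $\Gamma^\circ$ has at least $\eta^3|V_i|^2\ge c'N^2$ edges between these two subsets. The sample keeps at least $\eta c'N^2/2$ of them. ∎

*Proof of Lemma 3.2.* The graph $\Gamma'$ has at most $2N^2$ non-isolated vertices. For an admissible pair, the set of $\Gamma'$-edges between $A$ and $B$ is determined by $A$ and by the non-isolated vertices outside $B$. So there are at most $2^N(2N^2+1)^{3N}$ such edge sets. Since $q\le\mathrm e^{-\rho}$, for large $N$ we have
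$$2^N(2N^2+1)^{3N}q^{cN^2}\le q^N.$$
Thus, with probability at least $1-q^N$, each of these sets that has at least $cN^2$ edges contains a realized edge. Assume this.

Fix $Z$ with $|Z|\le N$, and a maximum-cardinality matching $M$ of $(\Gamma\cap\mathcal G)-Z$. Choose an endpoint in $U_0$ from each edge of $M$. Let $A_0$ be the set of chosen endpoints, and let $B_0=V\setminus(Z\cup A_0)$. By König's theorem, the realized $\Gamma'$-edges between $A_0$ and $B_0$ have a vertex cover $W$ with
$$|W|\le\nu\big((\Gamma'\cap\mathcal G)-Z\big)\le N.$$
The pair $(A_0\setminus W,\,B_0\setminus W)$ is admissible, and no realized $\Gamma'$-edge joins its two sides. At least $|M|-|W|$ edges of $M$ join them. These edges are realized, so they lie outside $\Gamma'$. Claim 5.2 now forces $|M|-|W|<\gamma N$. ∎

## 6 A Bound Without the Regularity Lemma

We prove Theorem 2 by using much larger offsets at the hubs. In this section, set
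$$T=\lceil10\ln(4/\delta)/\varepsilon^2\rceil,\qquad D=8T+\lceil\ln(16T/\delta)/p\rceil.$$

**The threshold.** Sort the edges by non-increasing weight, and let $P$ be the longest prefix with $\mathbb E\nu(P\cap\mathcal G)\le T$. If $P\ne E$, let $\theta$ be the weight of the next edge. In this case $\mathbb E\nu(P\cap\mathcal G)>T-1$. If $P=E$, let $\theta=\min_ew_e/T$.

The variable $\nu=\nu(P\cap\mathcal G)$ is a self-bounding function of the edge indicators. By [12, Theorem 6.12], it exceeds its mean by $x$ with probability at most $\exp(-x^2/(2\mathbb E\nu+2x/3))$. It falls below its mean by $x$ with probability at most $\exp(-x^2/(2\mathbb E\nu))$. So with probability at least $1-\delta/2$,
$$\nu(P\cap\mathcal G)\le2T,\qquad\text{and either }\mathrm{opt}=0\text{ or }T\theta\le2\,\mathrm{opt}.\tag{3}$$

**The hubs.** Let $X_0$ be the set of vertices with more than $D$ edges in $P$. We claim that $|X_0|<4T$. Otherwise, choose $4T$ of these vertices and match them greedily to vertices that were not chosen. Each has at least $D-8T$ unexamined edges to unused vertices, and so succeeds with probability more than $1/2$. This contradicts $\mathbb E\nu(P\cap\mathcal G)\le T$.

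Let $B$ consist of the edges inside $X_0$, the edges of $P$ that avoid $X_0$, and the $D$ heaviest edges at each vertex of $X_0$. Its maximum degree is at most $D+4T$.

For $u\in X_0$, let $s_u$ be the weight of its $D$-th heaviest edge. Put $X=\{u\in X_0:s_u>2\theta\}$, and set $\pi_u=s_u-2\theta$ for $u\in X$. Every edge outside $B$ now has reduced weight at most $2\theta$.

**The sparsifier.** Let $H$ be the graph of edges with positive reduced weight, equipped with the reduced weights. Set $Q=B\cup\mathsf{Light}(H,2\theta)$. Its degree is at most $D+4T+d_{\mathbb E}(\varepsilon,p)+1$. By Lemma 4.7, with probability at least $1-\delta/4$,
$$\hat\mu'(G)-\hat\mu'(Q)\le7\varepsilon(\mathrm{opt}+2T\theta).\tag{4}$$

Apply Claim 4.1 to $Q$ and $X$ with $\ell=D-4T$ and $m=4T$. The probability that some vertex is starved is at most $4Tq^{D-8T}\le\delta/4$. Every edge of reduced weight at least $2\theta$ lies in $P$. So under (3), every vertex of $F$ is starved.

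Thus, with probability at least $1-\delta$, both (3) and (4) hold and $F=\emptyset$. Claim 4.1(a) then gives $\mathrm{opt}-\hat\mu(Q)\le35\varepsilon\,\mathrm{opt}$. Replacing $\varepsilon$ by $\varepsilon/35$ proves Theorem 2. ∎

## 7 The Lower Bounds

In this section all weights are $1$ and all $p_e$ equal $p$.

### 7.1 Stars

Take $k<1/\varepsilon$ disjoint stars, each with arbitrarily many leaves. With probability tending to $1$, every star has a realized edge. The guarantee then fails whenever some star has no realized queried edge. Hence
$$1-(1-q^{d^*})^k\le\delta.$$
With $k=1$ this gives $d^*\ge\lambda/\kappa$. For $\varepsilon<1/3$ and $\delta\le1/2$, taking $k=3$ gives $3q^{d^*}\le-\ln(1-\delta)\le2\delta$. So $d^*\ge(\lambda+\ln\frac32)/\kappa$. Since $\kappa\le2p$ for $p\le1/2$, Remark 1.1 follows.

### 7.2 Proof of Theorem 3

Ruzsa–Szemerédi graphs are a known barrier when edge realizations are correlated [3, 9]. We use them with independent edges, letting a few moderate deviations select an induced matching.

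Let $p=1/2$ and $\beta=\gamma/8$. We may assume $\beta\le1/100$. If $\lambda>\varepsilon^{-1/(4\beta)}$, then $d^*\ge\lambda\ge(\lambda/\varepsilon^2)^{1-8\beta}$ by Section 7.1. So assume $\lambda\le\varepsilon^{-1/(4\beta)}$. Asymptotic statements below refer to $\varepsilon\to0$ with $\beta$ fixed.

**The base graph.** We recall the construction of [18]. Take a set $S\subseteq[m]$ of size $m^{1-o(1)}$ with no three-term arithmetic progression [10]. Let $H_0$ be bipartite, with both sides $[n_0]$ for $n_0=3m$, and with edges $(x+a,x+2a)$ for $x\in[m]$ and $a\in S$. The edges with a fixed $x$ form an induced matching. Fix $m=m(\beta)$ so that $H_0$ has at least $n_0^{2-\beta}$ edges and $|S|\ge n_0^{1-\beta}$.

Let $n=n_0^k$ be the largest power of $n_0$ with $n^{1+4\beta}\le\lambda/\varepsilon$. Let $H$ have both sides $[n_0]^k$, with two vertices adjacent when they are adjacent in $H_0$ in every coordinate. Then $H$ has at least $n^{2-\beta}$ edges. They are partitioned into induced matchings of size at least $n^{1-\beta}$, each a product of $k$ matchings of $H_0$.

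Let $P$ be the largest power of two that is at most $n^{-2\beta}/\varepsilon$, and let $s=nP$. Our bound on $\lambda$ gives $P\ge\varepsilon^{-1/4}/2$.

**The instance.** Replace each vertex of $H$ by $P$ *ports*, and each edge of $H$ by a complete bipartite graph between the two sets of ports. Attach $\log_2P$ private leaves to each port.

For each side of $H$, each coordinate $h\in[k]$ and each value $\alpha\in[n_0]$, add a *pool*. A pool has a set $R$ of $2s$ vertices, each with one private leaf, and a set $\Lambda$ of $s$ vertices. Join $R$ completely to $\Lambda$, and to all ports on that side whose $h$-th coordinate is $\alpha$.

The resulting graph is bipartite. The ports and the sets $R$ cover all its edges, so $\mathrm{opt}\le6kn_0nP$. Call a port or an $R$-vertex *exposed* if none of its leaf edges is realized. A port is exposed with probability $1/P$.

**A bad event.** Let $Q$ have maximum degree at most $n^{1-\beta}P/100$. Then $Q$ has at most $n^{2-\beta}P^2/100$ edges between ports. By averaging, some induced matching $M$ in the partition has at most $P^2|M|/100$ edges of $Q$ above it. Its two endpoint sets are products $A=\prod_hA_h$ and $B=\prod_hB_h$.

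Declare a left pool $(h,\alpha)$ *closed* if $\alpha\in A_h$, and *open* otherwise. Do the same on the right, using $B_h$. Let $\mathcal E$ be the event that every closed pool has at most $s$ exposed vertices and every open pool has at least $s+2n$.

The $2kn_0$ counts are independent, each with distribution $\mathrm{Bin}(2s,1/2)$. By the standard binomial estimate, each condition holds with probability $\exp(-O(1+n^2/s))$. Therefore
$$\Pr[\mathcal E]\ge\exp\big(-O(k(1+n/P))\big).$$
Here $k=O(\ln(\lambda/\varepsilon))$, and $kn/P\le2k\lambda n^{-2\beta}=o(\lambda)$. So $\Pr[\mathcal E]>2\delta$ once $\lambda\ge C\ln(1/\varepsilon)$ with $C$ large enough.

Every port outside $A\cup B$ is adjacent to an open pool. Assign it to one. Given $\mathcal E$, the following statements hold together with probability at least $1/2$.

1. *Each side has at most $2n$ exposed ports.* This follows from a Chernoff bound.
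2. *In each closed pool, realized edges match all exposed $R$-vertices into $\Lambda$. In each open pool, they match $\Lambda$ and all assigned exposed ports into the exposed $R$-vertices.* Given statement 1, each requirement asks that a random bipartite graph of density $1/2$ have a matching that saturates its smaller side. The larger side has between $s$ and $2s$ vertices, so this fails with probability $\exp(-\Omega(s))$.
3. *The exposed ports above $M$ span a realized matching of size at least $|M|/10$.* Each edge of $M$ contributes independently, with probability at least $(1-1/\mathrm e)^2/2>0.19$.
4. *At most $|M|/20$ edges of $Q$ above $M$ have both ends exposed.* The expected number is at most $|M|/100$, so this fails with probability at most $1/5$.

**The loss.** Let $W$ consist of:

- all non-exposed ports and non-exposed $R$-vertices;
- the exposed $R$-vertices of closed pools;
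- the sets $\Lambda$ of open pools;
- the exposed ports outside $A\cup B$.

An open pool is not adjacent to any port above $A\cup B$, and $M$ is induced. Hence $W$ covers every realized edge, except those above $M$ with both ends exposed. By statement 4, $\hat\mu(Q)\le|W|+|M|/20$.

On the other hand, the realized leaf edges and the matchings in statement 2 give a matching of size $|W|$. It avoids the exposed ports above $A\cup B$. By statement 3, $\mathrm{opt}\ge|W|+|M|/10$.

So with probability more than $\delta$, the relative loss is at least
$$\frac{n^{1-\beta}/20}{6kn_0nP}>\frac{n^{-2\beta}}{P}\ge\varepsilon.$$
It follows that, for small $\varepsilon$,
$$d^*(\varepsilon,\delta,\tfrac12)\ge\frac{n^{1-\beta}P}{100}\ge\frac{n^{1-3\beta}}{200\varepsilon}=\Omega\big((\lambda/\varepsilon^2)^{1-7\beta}\big),$$
which exceeds $(\lambda/\varepsilon^2)^{1-\gamma}$.

Finally, fix $a\ge1$ and take $\lambda=\varepsilon^{-a}$ and $\gamma=1/(a+2)$. Then $d^*\ge\varepsilon^{-a-1}$ for small $\varepsilon$, while $\lambda/\kappa=\varepsilon^{-a}/\ln2$. Hence $C(\varepsilon)=\Omega(\varepsilon^{-a-1})$ for every $a$. ∎
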